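\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[Def]{Theorem}
\newtheorem{prop}[Def]{Proposition}
\newtheorem{lemma}[Def]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[Def]{Example}

\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}

\title{Realizable monotonicity of Markov chains at large times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the finite connected posets on which stochastically monotone Markov chains become realizably monotone after a long enough time. Where the two notions agree in continuous time, one fixed power of every monotone transition matrix is realizably monotone. On every other poset, some monotone semigroup fails to be realizably monotone at every positive time. This strengthens both implications in Machida's classification. For irreducible chains the answer is a strictly larger class: at most one block of the cover graph may contain a cycle, and that block must be a diamond or a complete bipartite poset.
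\end{abstract}

\noindent\textbf{Keywords:} Markov chains, coupling, stochastic monotonicity, realizable monotonicity, positive maps.

\noindent\textbf{MSC:} 60J10, 60J27, 60E15, 06A07.

\section{Introduction}

The monotone version of coupling from the past \cite{PW} requires a coupling of all initial states that preserves their order. Such a coupling is needed only for the transition probabilities over some time interval, however long, since these have the same stationary distribution as the chain. This paper studies when a long interval is enough. All posets are finite and connected. The \emph{cover graph} of a poset is its undirected Hasse diagram, and the poset is \emph{acyclic} if this graph is a tree.

\begin{Def}
A transition matrix $P$ on a poset $S$ is \emph{(stochastically) monotone} if $x\mapsto P(x,U)$ is increasing for every up-set $U$. It is \emph{realizably monotone}, or \emph{realizable}, if it is a convex combination of the matrices $\mathbb I_f(x,y)=\mathbf 1_{\{f(x)=y\}}$ with $f:S\to S$ increasing. A generator $L$ is monotone (realizable) if $e^{tL}$ is so for all $t\ge0$.
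\end{Def}

Differentiating at $t=0$, one sees that $L$ is realizable exactly when it is a nonnegative combination of the matrices $\mathbb I_f-I$. So this is the notion of Dai Pra, Louis and Minelli \cite[Proposition 2.1]{DLM}.

Fill and Machida \cite{FM} proved that every monotone transition matrix on $S$ is realizable if and only if $S$ is acyclic. Dai Pra, Louis and Minelli \cite{DLM} found that the corresponding class for generators is larger. They determined it up to six points and conjectured its form for posets without acyclic extension. Machida \cite{M} proved the conjecture and completed the classification. To state his result we need the following posets.

\begin{Def}
Let $B$ be the \emph{diamond} $a<b,c<d$, or a \emph{complete bipartite} poset $a_i<b_j$ with at least two points on each level. Attach to each $v\in B$ an acyclic poset $T_v$, where the $T_v$ are disjoint and $T_v\cap B=\{v\}$. The result is a \emph{glued diamond} or a \emph{glued bipartite}, with \emph{core} $B$.

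We call $S$ \emph{simple} if it is acyclic, a glued bipartite or a glued diamond, and we put $\kappa(S)=1,2,4$ respectively.
\end{Def}

We write $\dn x=\{y:y\le x\}$ and $\up x=\{y:y\ge x\}$, and similarly for sets.

\begin{Def}
Given a glued bipartite $S$, let $\hat S$ be the acyclic poset obtained by inserting a point $o$ between the two levels of $B$. Then $S$ is \emph{Y-glued} if, for all $v\in B$ and $x\in T_v$, one of the sets $\dn x$, $\up x$, taken in $T_v\cup\{o\}$, is a chain.

A glued diamond is \emph{W-glued} if
\begin{enumerate}[i.)]
\item $a$ is minimal and $d$ is maximal;
\item each $v\in\{b,c\}$ is minimal or maximal in $T_v$;
\item each point outside $B$ is minimal, is maximal, or has exactly one lower and one upper cover.
\end{enumerate}
\end{Def}

\begin{theorem}[Machida \cite{M}]\label{machida}
Every monotone generator on $S$ is realizable if and only if $S$ is acyclic, a Y-glued bipartite or a W-glued diamond.
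\end{theorem}

This is a statement about transition matrices close to the identity. Our first result strengthens both of its implications.

\begin{theorem}\label{main}
\begin{enumerate}[(i)]
\item Let $S$ be acyclic, a Y-glued bipartite or a W-glued diamond. There is $n_0(S)$ such that $P^n$ is realizable for every monotone transition matrix $P$ and every multiple $n\ge n_0(S)$ of $\kappa(S)$.
\item On every other poset there is a monotone generator $L$ such that $e^{tL}$ is realizable for no $t>0$.
\end{enumerate}
\end{theorem}

Thus either a single exponent works for all monotone matrices on $S$, or some monotone matrix has no realizable power. Writing $e^{tL}=(e^{tL/n})^n$ we recover Theorem \ref{machida}, which our proofs do not use.

The chains used in simulation are irreducible. For them the conditions on the attached trees disappear.

\begin{theorem}\label{irr}
\begin{enumerate}[(i)]
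\item Let $S$ be simple. If $P$ is monotone, irreducible and aperiodic, then $P^n$ is realizable for all large multiples $n$ of $\kappa(S)$. If $L$ is a monotone irreducible generator, then $e^{tL}$ is realizable for all large $t$.
\item If $S$ is not simple, there is a monotone generator $L$, with all jump rates positive, such that $e^{tL}$ is realizable for no $t>0$.
\end{enumerate}
\end{theorem}

On every simple poset, the restriction to multiples of $\kappa(S)$ is necessary (Example \ref{period}). The threshold $n_0$ cannot be chosen independently of $S$ (Example \ref{slow}). On any poset, a generic monotone chain does become realizable (Proposition \ref{generic}).

Section \ref{pre} translates the problem into one about linear maps that preserve a cone. Section \ref{pos} proves part (i) of both theorems. Section \ref{small} gives counterexamples on a few small posets, and Section \ref{ext} proves part (ii) of both theorems. Section \ref{con} describes what remains open.

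\section{Preliminaries}\label{pre}

\subsection{Systems of measures}

A \emph{system} on a poset $T$ with values in $S$ is a nonnegative $T\times S$ matrix $\mu$ whose rows $\mu_x$ have a common total mass $|\mu|$. It is \emph{monotone} if $\mu_x\preceq\mu_y$ in the stochastic order whenever $x\le y$. We identify a map $f:T\to S$ with $\mathbb I_f$, and call $\mu$ \emph{realizable} if it is a nonnegative combination of increasing maps. For a glued poset, $r:S\to B$ is the increasing map that sends $T_v$ to $v$, and $P|_B$ consists of the rows of $P$ indexed by $B$.

\begin{lemma}[{cf.\ \cite[Theorem 4.1]{FM}}]\label{tree}
A monotone system on an acyclic poset is realizable. A monotone matrix $P$ on a glued poset is realizable if and only if $P|_B$ is.
\end{lemma}

\begin{proof}
By Strassen's theorem \cite{St}, two stochastically ordered laws have an ordered coupling. Its conditional distributions extend a random increasing map to a new leaf of the cover graph. Start from one point, or from $B$, and add leaves one at a time.
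\end{proof}

Products of realizable matrices are realizable. So if $e^{tL}$ is not realizable for all large $t$, it is realizable for no $t>0$.

\subsection{The cones of positive maps}

Let $V_S$ be the space of signed measures on $S$ with total mass zero. If $y$ covers $x$, we identify the edge $xy$ with the vector $\delta_y-\delta_x$. The edges generate a pointed cone $K_S$ that spans $V_S$, and $\alpha\preceq\beta$ is equivalent to $\beta-\alpha\in K_S$. We use this order for signed measures too.

Linear maps act on the right. A map $V_T\to V_S$ is \emph{positive} if it sends $K_T$ into $K_S$. The \emph{linear part} $\bar\mu$ of a system is the map $v\mapsto v\mu$ on $V_T$. It is positive exactly when $\mu$ is monotone, and it determines $\mu$ up to adding a matrix with equal rows. With domain and range understood, put
\[
\cR=\operatorname{cone}\{\bar f: f\text{ increasing}\},\qquad
\cE=\operatorname{cone}\{\text{positive maps of rank one}\}.
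\]
An increasing function is a constant plus a nonnegative combination of indicators of up-sets. Hence $\cE$ is generated by the $\bar f$ with $f$ increasing and two-valued. In particular $\cE\subset\cR$, and both cones are closed.

The product of an element of $\cE$ with a positive map, on either side, lies in $\cE$. If $T$ is acyclic, its edges form a basis of $V_T$, so the identity of $V_T$ lies in $\cE$. The elements of $\cE$ are known elsewhere as entanglement breaking maps \cite{AM}.

A subset $T\subset S$ is \emph{convex} if it contains the interval $[x,y]$ whenever it contains $x$ and $y$. Let $T$ be convex and connected. Identifying its points gives a poset $S/T$, the \emph{contraction} of $T$. In it $x\le y$ if either $x\le y$ in $S$, or $x\in\dn T$ and $y\in\up T$. A strictly increasing function on $S/T$ gives a linear functional $h_T$ that vanishes on the edges of $T$ and is positive on all other edges of $S$. Therefore
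\begin{equation}\label{face}
K_T\text{ is a face of }K_S.
\end{equation}
In particular, every edge spans an extreme ray.

A \emph{square} is a $4$-cycle of the cover graph. It is a diamond or a \emph{bowtie}, the complete bipartite poset on four points. Its edges satisfy a single linear relation, of the form $e_1+e_3=e_2+e_4$. So between two squares there are eight linear isomorphisms that send edges to edges. At most four come from order isomorphisms, and we call the others \emph{twisted}.

\begin{lemma}\label{twist}
Let $\sigma$ be a twisted map from a square $Q'$ onto a square $Q\subset S$. Then $\sigma$, as a map $V_{Q'}\to V_S$, is not in $\cR$.
\end{lemma}

\begin{proof}
Suppose $\sigma=\sum\lambda_f\bar f$ with all $\lambda_f>0$. By extremality, $e\bar f\in\{0,e\sigma\}$ for each edge $e$ of $Q'$. The relation among the edges then forces $\bar f=0$ or $\bar f=\sigma$. The second case must occur, and such an $f$ is an order isomorphism onto $Q$.
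\end{proof}

\subsection{From positive maps to Markov chains}

\begin{lemma}\label{lift}
\begin{enumerate}[(a)]
\item If $A$ is a positive map of $V_S$ and $\epsilon>0$ is small, there is a monotone transition matrix $P$ with positive entries and $\bar P=\epsilon A$.
\item Let transition matrices $P_n$ converge to a matrix with equal, strictly positive rows. If $\bar P_n\in\cR$ for all $n$, then $P_n$ is realizable for large $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take the rows $\pi+\epsilon(\delta_x-\pi)A$ with $\pi$ uniform.

For (b), use Carath\'eodory's theorem to write $\bar P_n=\sum\lambda_{n,f}\bar f$ with nonnegative coefficients and linearly independent maps $\bar f$. Since $\bar P_n\to0$, the coefficients tend to zero. So $P_n-\sum\lambda_{n,f}\mathbb I_f$ has equal rows, which are positive for large $n$. It is then a nonnegative combination of constant maps.
\end{proof}

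\section{Posets on which powers become realizable}\label{pos}

Acyclic posets are covered by Lemma \ref{tree}. Unless stated otherwise, in this section $S$ is a glued poset with core $B$, and $\kappa=\kappa(S)$.

\subsection{Irreducible chains}

Call a transition matrix $\tau$ on $B$ \emph{straight} if $B$ is bipartite and $\tau$ maps each level into itself, or if $B$ is the diamond and $\tau$ is the identity. Straight matrices are realizable. We regard them as systems on $B$ with values in $S$, and write $\iota$ for the identity.

\begin{prop}\label{power}
For every positive map $A$ of $V_S$ there are $\lambda\ge0$ and a straight $\tau$ with $A^\kappa\in\lambda\bar r\bar\tau+\cE$. In particular $A^\kappa\in\cR$.
\end{prop}

\begin{proof}
The edges outside $B$ are linearly independent modulo $V_B$. The map $I-\bar r$ fixes them and vanishes on $V_B$, so it lies in $\cE$. Hence $A^\kappa\in(\bar rA\bar r)^\kappa+\cE$, and we may assume $S=B$.

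Let $B$ be bipartite. Write a vector of $V_B$ as $\beta-\alpha$, where $\alpha$ and $\beta$ have equal mass and live on the lower and upper level respectively. Then $K_B$ is given by $\alpha,\beta\ge0$. By Farkas' lemma, $A$ has the form
\[
(\alpha,\beta)\mapsto(\alpha M_1+\beta M_2,\ \alpha M_3+\beta M_4)
\]
with nonnegative matrices $M_k$. Let $m_k$ denote their row sums. Comparing masses in the image of $a_ib_j$ gives
\[
m_1(i)-m_3(i)=m_4(j)-m_2(j)=\gamma
\]
for a constant $\gamma$.

If $\gamma\ge0$, subtract $\gamma M$ from $M_1$ and $\gamma M'$ from $M_4$, choosing $M,M'$ stochastic so that the entries stay nonnegative. Now the $i$th rows of $M_1,M_3$ form a vector of $K_B$, and so do the $j$th rows of $M_2,M_4$. The remaining map is therefore in $\cE$. If $\gamma<0$, subtract from $M_2,M_3$ instead. Thus $A$ is an element of $\cE$ plus a nonnegative multiple of
\[
(\alpha,\beta)\mapsto(\alpha M,\beta M')\qquad\text{or}\qquad(\alpha,\beta)\mapsto(\beta M,\alpha M').
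\]
The square of either map has the first form, which settles this case.

If $B$ is the diamond, identify $K_B$ with the cone of the bowtie. By the above, $A^4$ is an element of $\cE$ plus a nonnegative multiple of $(\alpha,\beta)\mapsto(\alpha M^2,\beta M'^2)$, with $M,M'$ stochastic of size two. The second eigenvalues $\theta,\theta'$ of $M^2,M'^2$ are nonnegative; say $\theta\le\theta'$. Then $M^2-\theta I$ has equal nonnegative rows, and $M'^2-\theta I$ is nonnegative. After subtracting $\theta$ times the identity, the map thus has the form $\sum_j\beta_jv_j$ with $v_j\in K_B$, so it lies in $\cE$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{irr}(i)]
By Proposition \ref{power}, the linear parts of $P^{\kappa n}$ and of $e^{tL}=(e^{tL/\kappa})^\kappa$ lie in $\cR$. Apply Lemma \ref{lift}(b).
\end{proof}

\begin{example}\label{period}
Choose a square $Q\subset B$ and an increasing retraction $\rho:S\to Q$. Let $\sigma$ be the map $a_ib_j\mapsto a_jb_i$ if $Q$ is a bowtie, and
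\[
ab\mapsto ac\mapsto bd\mapsto cd\mapsto ab
\]
if $Q$ is the diamond. Then $\sigma^n$ is twisted unless $\kappa$ divides $n$. Lemma \ref{lift}(a), with $A=\bar\rho\sigma$, gives a monotone $P$ with positive entries. By Lemma \ref{twist}, $P^n$ is realizable only if $\kappa$ divides $n$.
\end{example}

The next argument follows the one used for primitive quantum channels in \cite{RJP,HRS}.

\begin{prop}\label{generic}
Let $S$ be any poset, and let $P$ lie in the interior of the polytope of monotone transition matrices. Then $P^n$ and $e^{t(P-I)}$ are realizable for all large $n$ and $t$.
\end{prop}

\begin{proof}
The entries of $P$ are positive, and $\bar P$ maps $K_S\setminus\{0\}$ into the interior of $K_S$. By the Perron--Frobenius theorem for cones \cite{V}, the spectral radius of $\bar P$ is a simple, strictly dominant eigenvalue, with eigenvectors $v$ and $g$ interior to $K_S$ and to its dual cone. After normalization, $\bar P^n$ and $e^{t\bar P}$ converge to $g(\cdot)v$.

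A nonzero bilinear form that is nonnegative on the product of these two cones is positive at $(g,v)$. So the limit is interior to $\cE$, and Lemma \ref{lift}(b) applies.
\end{proof}

\subsection{Adding a multiple of the identity}

Let $\cJ$ be the cone of systems generated by the increasing maps $B\to S$ that factor through an acyclic poset. If $\mu\in\cJ$, then $\bar\mu\in\cE$. Moreover, by Lemma \ref{tree},
\begin{equation}\label{ideal}
\mu F\text{ is realizable for all }\mu\in\cJ\text{ and all monotone matrices }F.
\end{equation}

\begin{prop}\label{absorb}
Let $S$ be a Y-glued bipartite or a W-glued diamond, and let $\mu$ be a monotone system on $B$ with values in $S$.
\begin{enumerate}[(a)]
\item If $\mu$ is not realizable, there is $q>0$ such that $\mu+q\tau\in\cJ$ for every straight $\tau$.
\item If $\mu$ is realizable and $\bar\mu\in\cE$, then $\mu\in\cJ$.
\end{enumerate}
\end{prop}

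\begin{proof}
\emph{Case I: Y-glued bipartites.} As in \cite[Section 5]{FM} and \cite{DLM,M}, we look for a row to assign to $o$. An \emph{interpolant} is a signed measure $\nu$ on $\hat S$ with $\mu_{a_i}\preceq\nu\preceq\mu_{b_j}$ for all $i,j$. The poset $B\cup\{o\}$ is acyclic. So $\mu$ is realizable if it has an interpolant $\nu\ge0$, and $\mu\in\cJ$ if in addition $\nu(o)=0$.

Deleting an edge $e$ cuts $\hat S$ in two. Let $U_e$ be the part that contains the upper end of $e$; it is an up-set. A signed measure of mass $|\mu|$ is determined by the numbers $\nu(U_e)$, which can be prescribed freely. It is an interpolant exactly when
\[
\max_i\mu_{a_i}(U_e)\le\nu(U_e)\le\min_j\mu_{b_j}(U_e)\qquad\text{for all }e.
\]
Call $x\in T_v$ \emph{low} if $\dn x$ is a chain in $T_v\cup\{o\}$. Define $\nu^*$ by choosing the upper bound when the upper end of $e$ is low or its lower end is $o$, and the lower bound otherwise.

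A low point $x$ has at most one edge $e_0$ below it; put $U_{e_0}=\hat S$ if there is none. Then $U_{e_0}$ is the disjoint union of $\{x\}$ and the sets $U_e$ for the edges $e$ going up from $x$. Hence
\[
\nu^*(x)\ge\min_j\mu_{b_j}(U_{e_0})-\sum_e\min_j\mu_{b_j}(U_e)\ge0.
\]
Any other point of $S$ has at most one edge above it, and that edge received the lower bound. The dual argument applies, so $\nu^*\ge0$ on $S$. The choices at $o$ maximize each $\nu(T_v)$, so $\nu^*(o)$ is the least value of $\nu(o)$ among interpolants.

If $\mu$ is not realizable, then $\nu^*(o)=-q<0$. The measure $\nu^*+q\delta_o$ is an interpolant for $\mu+q\tau$, which proves (a).

For (b), first use $\bar\mu\in\cE$. Up to a matrix with equal rows, $\mu$ is a nonnegative combination of two-valued increasing maps. Each extends to $o$ without taking a new value. So some interpolant vanishes at $o$, and $\nu^*(o)\le0$.

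Next, let $f:B\to S$ be increasing. No edge of $\hat S$ separates two of the paths $[f(a_i),f(b_j)]$, since an up-set containing one $f(a_i)$ contains every $f(b_j)$. By the Helly property of subtrees, these paths have a common point. Thus the realizable system $\mu$ has an interpolant $\nu\ge0$. Some convex combination of $\nu$ and $\nu^*$ vanishes at $o$, which proves (b).

\medskip
\emph{Case II: W-glued diamonds.} We write a map as $(f(a),f(b),f(c),f(d))$. If $f$ is increasing and $f(b),f(c)$ are incomparable, they lie on different saturated chains from $f(a)$ to $f(d)$. Since $B$ is the only cycle, $a$ is minimal and $d$ is maximal, $f$ is then $\iota$ or $\iota'=(a,c,b,d)$. Every other increasing map takes values in a chain and lies in $\cJ$. Also
\begin{equation}\label{swap}
\iota+\iota'=(a,b,b,d)+(a,c,c,d)\in\cJ.
\end{equation}
By the quantile coupling, every monotone system with values in a chain lies in $\cJ$. We show in two steps that $\mu+q\iota$ is realizable for some $q\ge0$.

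First let $S=S'\cup S''$ be two posets glued at a minimal point $x$ of $S$. Collapse $S''$ to $x$ and subtract $\mu_d(S''\setminus\{x\})\delta_x$ from each row of the image of $\mu$. Separately, collapse $S'$ to $x$ and subtract $\mu_d(S')\delta_x$ from each row. Since $S'$ and $S''$ are down-sets, both results are nonnegative. They are monotone systems with values in $S'$ and $S''$, and their sum is $\mu$. The same works at a maximal point.

Split in this way at all minimal and maximal cut vertices. All pieces are chains, except the one containing $B$. We may therefore assume that $S$ consists of $B$ and some chains, called \emph{legs}, attached at $b$ and $c$. The legs at a given vertex all ascend or all descend.

Second, let $Z$ be an ascending leg at $b$, not including $b$. If there are no legs at all, let $Z=\{b\}$. In both cases $\dn Z=\{a,b\}\cup Z$ is a chain. Put $m=\mu_d(Z)$, and take a coupling $X_a\le X_c\le X_d$ of $\mu_a,\mu_c,\mu_d$. For $z=a,c,d$, let $\xi_z$ be the distribution of $X_z$ restricted to $\{X_d\in Z\}$. Let $\xi_b$ agree with $\mu_b$ on $Z\setminus\{b\}$ and have the rest of its mass $m$ at $b$. Then $\xi$ agrees with $\mu$ on $Z\setminus\{b\}$ in all rows, and it is a monotone system with values in $\dn Z$.

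The system $\mu'=\mu+m\iota-\xi$ is nonnegative and monotone along $a<c<d$. To check $a<b<d$, take an up-set $U$.
\begin{itemize}
\item If $b\notin U$, then $\mu'_z(U)=(\mu+m\iota)_z(U\setminus Z)$ for all $z$, and $U\setminus Z$ is an up-set.
\item If $b\in U$, then $\xi_b(U)=\xi_d(U)=m$ and $\xi_b(U)-\xi_a(U)\le m\mathbf 1_{\{a\notin U\}}$. The term $m\iota$ compensates for this difference.
\end{itemize}
So $\mu'$ is monotone, and $\mu'_d(Z)=0$. If $Z$ is a leg, no row of $\mu'$ charges it.

By symmetry and duality we can remove all legs in this way. We then remove the mass of row $d$ at $b$ and $c$, and remove its mass at $a$ by subtracting a constant map. Row $d$ is now concentrated at $d$. The dual operations preserve this and concentrate row $a$ at $a$. A system with values in $B$ and these two properties is realizable, because rows $b$ and $c$ can be coupled arbitrarily.

We have obtained $\mu+q\iota\in\lambda\iota+\lambda'\iota'+\cJ$ with $q,\lambda,\lambda'\ge0$. By \eqref{swap}, $\mu+(q-\lambda+\lambda')\iota\in\cJ$. If $\mu$ is not realizable, the coefficient must be positive. This proves (a).

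For (b), use \eqref{swap} and, if necessary, exchange rows $b$ and $c$. We can then write $\mu$ as $\lambda\iota$ plus a nonnegative combination of chain-valued maps. Take $\lambda\ge0$ as small as possible and suppose $\lambda>0$. The functional
\[
\chi(\mu)=\mu_b(T_b)+\mu_c(T_c)+\mu_a(T_d)+\mu_d(T_a)-|\mu|
\]
depends only on $\bar\mu$. For a chain-valued increasing $f$, at most one of the first four terms is nonzero, so $\chi(f)\in\{0,-1\}$. Since $\bar\mu\in\cE$, we get $\chi(\mu)\le0$. But $\chi(\iota)=1$, so some $f$ in the combination has $\chi(f)=-1$.

The image of $f$ misses $T_b$ or $T_c$; by symmetry, say $T_c$. Then $f(b)\in T_a\cup T_d$; by duality, say $f(b)\in T_a$. Since $f(d)\notin T_a\cup T_c$ and $a$ is minimal, we get $f(a)=f(b)=a$ and $f(d)\ge b$. Hence
\[
\iota+f=(a,b,f(c),f(d))+(a,a,c,d).
\]
Both maps on the right are increasing and differ from $\iota,\iota'$, so they are chain-valued. This contradicts the minimality of $\lambda$.
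\end{proof}

\subsection{A uniform exponent}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Let the polyhedral cone of realizable systems on $B$ be defined by linear inequalities $\varphi_1,\dots,\varphi_\ell\ge0$. We show that $n_0=\kappa(\ell+1)$ works. Put $F=P^\kappa$ and $\mu=F|_B$. If $F$ is realizable, so are its powers, so assume it is not.

Proposition \ref{power} gives $\bar\mu=\lambda\bar\tau+E$ with $E\in\cE$. Proposition \ref{absorb}(a) gives $\bar\mu+q\bar\tau\in\cE$ with $q>0$. Therefore
\[
(q+\lambda)\bar\mu=qE+\lambda(\bar\mu+q\bar\tau)\in\cE,
\]
and every $F^n|_B=\mu F^{n-1}$ has linear part in $\cE$. If some $F^n$ with $n\ge1$ is realizable, then $F^n|_B\in\cJ$ by Proposition \ref{absorb}(b). All higher powers are then realizable by \eqref{ideal}.

It remains to exclude that none of $F,\dots,F^{\ell+1}$ is realizable. In that case two of them, $F^m|_B$ and $F^n|_B$ with $m<n$, violate the same inequality $\varphi_k\ge0$. Since $F^{n-m}$ is not realizable, $F^{n-m}|_B+q'\iota\in\cJ$ for some $q'>0$. Multiplying by $F^m$, we find that $F^n|_B+q'F^m|_B$ is realizable. But $\varphi_k$ is negative on this system.
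\end{proof}

\begin{example}\label{slow}
For $k\ge1$ we construct a Y-glued bipartite with $3k+9$ points on which $n_0>k$ is necessary. The lower level is $\{\alpha,\alpha',a_0,\dots,a_k\}$ and the upper level is $\{\beta,\beta',u,w\}$. Each $a_j$ covers two further points $p_j,q_j$.

Let $G$ be the monotone matrix whose rows $\alpha,\alpha',\beta,\beta'$ are uniform on
\[
\{p_0,q_0,u\},\quad\{p_0,q_0,w\},\quad\{p_0,u,w\},\quad\{q_0,u,w\}.
\]
Its rows $u,w$ equal row $\beta$, and its other rows equal row $\alpha$. For $1\le i\le k$, let $f_i$ be the increasing map that sends $p_{i-1},q_{i-1},a_{i-1}$ to $p_i,q_i,a_i$, fixes $u,w$, sends $\alpha,\alpha',\beta,\beta'$ to $a_i$, and sends all other points to $p_i$. Put $P=\epsilon G+(1-\epsilon)k^{-1}\sum_if_i$.

For $0\le j\le k$, let $Z_j$ consist of all the points $a_i,p_i,q_i$ except $a_j$ and $p_j$. Set
\[
\varphi_j(F)=1-F(\alpha,u)-F(\alpha',w)-F(\beta,p_j)-F(\beta',Z_j).
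\]
For an increasing map the four events exclude each other, so $\varphi_j\ge0$ on realizable matrices. Expand $P^{j+1}$ into words.
\begin{itemize}
\item A word beginning with some $f_i$ has the same row at $\alpha,\alpha',\beta,\beta'$. This row does not charge these four points, and charges $a_l$ only if $l>j$. So $\varphi_j=0$.
\item If the first letter is the only $G$, then $\varphi_j=0$, except that $Gf_1\cdots f_j$ gives $-1/3$.
\item The other words have total weight $O(\epsilon^2)$.
\end{itemize}
Hence $\varphi_j(P^{j+1})=-\epsilon k^{-j}/3+O(\epsilon^2)$. For small $\epsilon$, none of $P,\dots,P^{k+1}$ is realizable.
\end{example}

\section{Counterexamples on ``small'' posets}\label{small}

\begin{Def}
A poset $S$ is \emph{resistant} if there is a positive map $A$ of $V_S$ such that $e^{tA}\notin\cR$ for all large $t$.
\end{Def}

Given such an $A$, take $P$ from Lemma \ref{lift}(a) and put $L=P-I$. The linear part of $e^{tL}$ is $e^{-t}e^{t\epsilon A}$, so $L$ has the properties required in Theorem \ref{irr}(ii).

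Resistance is preserved by reversing the order. If $A^2=A$ or $A^2=0$, it suffices to check that $A\notin\cR$, because suitable positive multiples of $e^{tA}$ converge to $A$. The names $S_2,S_5,S_9$ below are those of \cite{DLM}.

\begin{example}\label{cycle}
A poset whose cover graph is a cycle of length at least five is resistant. Divide its edges into two classes $C^+,C^-$ according to their direction along the cycle, with $|C^+|\ge3$. The only linear relation among the edges is that the two classes have the same sum. Choose $e,e'\in C^+$ without a common vertex. Let $A$ send $e$ to $0$, send $e'$ to $e+e'$, and fix the other edges. Then $A$ is well defined and positive, and $A^2=A$.

Suppose $A=\sum\lambda_f\bar f$ with all $\lambda_f>0$. Since $C^+$ has a third edge, some increasing function has zero increment on $e,e'$ only, so these two edges generate a face. As $e+e'$ is supported on four points, $e'\bar f\in\{0,e,e'\}$. Also $e\bar f=0$, and $\bar f$ fixes or annihilates each remaining edge. The image of the relation under $\bar f$ therefore omits $e$ or $e'$, and must be trivial. Thus every $\bar f$ is zero, a contradiction.
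\end{example}

\begin{example}\label{five}
The posets $S_2$ and $S_5$ are resistant. The first is $a<b,c,w<d$, and the second is the dual of $a<b,c<d,w$. On these two displayed posets, let $A$ fix the edges of the diamond $\{a,b,c,d\}$ and act on the others by
\[
aw\mapsto bd,\quad wd\mapsto ab,\qquad\text{respectively}\qquad bw\mapsto ac,\quad cw\mapsto ab.
\]
In both cases $A$ is a positive idempotent. Its restriction to the square $\{a,c,w,d\}$, respectively $\{b,c,d,w\}$, is twisted. By Lemma \ref{twist}, $A\notin\cR$.
\end{example}

\begin{example}\label{nine}
The poset $S_9$ is resistant. It is given by $a_i<b_j$ for $1\le i,j\le3$ and $(i,j)\ne(3,3)$. The assignment
\begin{gather*}
a_1b_1,\,a_1b_2\mapsto a_1b_1,\qquad a_2b_1,\,a_2b_2\mapsto a_1b_2,\qquad a_3b_1,\,a_3b_2\mapsto0,\\
a_1b_3\mapsto a_3b_1,\qquad a_2b_3\mapsto a_3b_2
\end{gather*}
respects the relations among the edges and defines a positive map $A$. Let $\rho$ be the increasing map that sends $a_2,b_3$ to $a_1$ and fixes the other points. Then $e^{tA}\bar\rho$ acts by
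\[
a_2b_3\mapsto t\,a_3b_2,\qquad a_1b_3\mapsto t\,a_3b_1,\qquad a_2b_1\mapsto(e^t-t)\,a_1b_1+t\,a_1b_2.
\]
Suppose this map is in $\cR$ for some $t>0$, and use \eqref{face}. By the first formula, some $f$ in the decomposition has $f(a_2)=a_3$ and $f(b_3)=b_2$. By the second, $f(a_1)=f(b_3)=b_2$. By the third, $f(b_1)=f(a_2)=a_3$. This contradicts $a_1<b_1$.
\end{example}

\section{Extensions to larger posets}\label{ext}

\subsection{Convex subposets and contractions}

Monotone generators cannot always be extended to a larger poset \cite{DLM}. Positive maps are easier to extend, because every face of a polyhedral cone is the image of a positive projection \cite{BLP}.

\begin{lemma}\label{minor}
Let $T\subset S$ be convex and connected. Then $S$ is resistant in each of the following cases:
\begin{enumerate}[(a)]
\item $T$ is resistant;
\item $S/T$ is resistant;
\item $T$ contains a square $Q$, and $S/T$ contains a convex square $Q'$.
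\end{enumerate}
\end{lemma}

\begin{proof}
Let $v$ be the sum of the edges of $T$. It is interior to $K_T$ in $V_T$.

(a) Take any linear projection of $V_S$ onto $V_T$ and add a large multiple of $h_T(\cdot)v$. This gives a positive projection $\Phi$. If $A$ is a positive map of $V_T$, then $e^{t\Phi A}$ restricts to $e^{tA}$ on $V_T$. Suppose $e^{t\Phi A}=\sum\lambda_f\bar f$ with all $\lambda_f>0$. By \eqref{face}, each $\bar f$ maps $K_T$ into itself. Since $T$ is connected, $f|_T$ is constant or takes values in $T$. Hence $e^{tA}\in\cR$.

(b) Let $p:S\to S/T$ be the contraction. The map $\bar p$ has kernel $V_T$ and sends $K_S$ onto $K_{S/T}$. Take a linear section of $\bar p$ and add a large multiple of $h(\cdot)v$, with $h$ strictly increasing on $S/T$. This gives a positive section $\Psi$. For a positive map $A$ of $V_{S/T}$ put $A'=\bar pA\Psi$, so that $e^{tA'}\bar p=\bar pe^{tA}$.

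If $e^{tA'}\in\cR$, then $\bar pe^{tA}=\sum\lambda_f\bar f$ with all $\lambda_f>0$. This map vanishes on the edges of $T$, so each $f$ is constant on $T$ and factors through $p$. Hence $e^{tA}\in\cR$.

(c) Let $\Phi$ be a positive projection of $V_{S/T}$ onto $V_{Q'}$, and let $\sigma$ be a twisted map from $Q'$ onto $Q$. Then $A=\bar p\Phi\sigma$ is positive and $A^2=0$. If $A\in\cR$, the argument in (b) gives $\Phi\sigma\in\cR$. Restricting to $Q'$ contradicts Lemma \ref{twist}.
\end{proof}

\subsection{Posets that are not simple}

The following proposition proves Theorem \ref{irr}(ii).

\begin{prop}\label{structure}
A poset that is not resistant is simple.
\end{prop}

\begin{proof}
Suppose that $S$ has a cycle and is not resistant. By Lemma \ref{minor}, no poset of Section \ref{small}, nor its dual, can be reached from $S$ by contractions and by passing to convex connected subsets.

\medskip
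\emph{Step 1: $S$ contains a convex square.} Let $T$ be a minimal convex connected subset containing a cycle. Blocks of the cover graph are convex, so $T$ is $2$-connected. Deleting a minimal or maximal point preserves convexity, so each such point of $T$ lies on all cycles of $T$.

If $T$ is not a cycle, two of its vertices are joined by three internally disjoint paths. Only these two vertices lie on all three resulting cycles, so $T$ is an interval. Its proper subintervals are acyclic, hence chains. Thus $T$ is a union of at least three chains that meet only at their ends. Contract the interiors of three of them to points, and contract the other interiors into the bottom of $T$. This gives $S_2$, which is excluded. So $T$ is a cycle, and its length is four by Example \ref{cycle}.

\medskip
\emph{Step 2: adding a point to a core.} Let $B$ be a diamond or complete bipartite, and add a maximal point $z$ covering an antichain $N\subset B$ with $|N|\ge2$. We claim that $B\cup\{z\}$ is resistant, unless $B$ is bipartite and $N$ is its whole lower level.

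If $B$ is the diamond, we get the dual of $S_5$. If $N$ lies in the upper level, then $\{a_1,a_2,z\}\cup N$ is a convex copy of $S_5$ when $|N|=2$, and $[a_1,z]$ contracts to $S_2$ when $|N|\ge3$. If $N$ is a proper subset of the lower level, there is a convex copy of $S_9$.

\medskip
\emph{Step 3: reduction to two added points.} Let $S_0$ be a maximal simple convex subset containing the square of Step 1, and let $B$ be its core. Suppose $S_0\ne S$. By duality we may assume that $\up S_0\setminus S_0$ is nonempty. Let $z$ be minimal in this set. Then $S_0\cup\{z\}$ is convex and not simple, so we may take it to be $S$. The point $z$ is maximal. Its lower covers form an antichain $N$ with $|N|\ge2$, and $N\not\subset B$ by Step 2.

The poset $S/B$ is acyclic. Otherwise it would contain a convex square by Step 1, contrary to Lemma \ref{minor}(c). Thus $z$ has only one lower cover in $S/B$, and the image of some $x^*\in N$ lies above the images of all points of $N$. Since $N$ is an antichain in $S$, these comparisons pass through $B$. Therefore
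\[
r(x^*)\le x^*,\qquad x\le r(x)\ne r(x^*)\quad\text{for }x\in N\setminus\{x^*\},
\]
where $r$ is the retraction of $S_0$ onto $B$. In particular, $S'=B\cup[r(x^*),x^*]\cup\{z\}$ is convex.

If $x^*\notin B$ and $N\cap B\ne\emptyset$, pass to $S'$ and contract the half-open chain $(r(x^*),x^*]$. Otherwise there is $x\in N\setminus B$ with $x\ne x^*$. The set $S'\cup[x,r(x)]$ is convex because $z$ covers $x$. Pass to this set and contract $[r(x^*),x^*]$ and $[x,r(x))$.

In both cases we reach a poset $B\cup\{x,z\}$. In it $z$ covers $x$ and a nonempty antichain $N_0\subset B$, and $x$ has exactly one further neighbour $v$, which lies in $B\setminus N_0$.

\medskip
\emph{Step 4: two added points.} Let $N_1$ be the set of maximal points of $N_0\cup\{v\}$. Contracting the edge between $x$ and $v$ gives $B\cup\{z\}$ with $z$ covering $N_1$. By Step 2, $N_1$ is either the lower level of a bipartite $B$ or a single point $m$. In the first case $\{v,x,z,u,b_1\}$, with $u\in N_0$, is a convex $5$-cycle, which is excluded. In the second case there are three possibilities.
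\begin{itemize}
\item $m=v$ and $|N_0|\ge2$. Then $x<v$, so $B\cup\{z\}$ is convex. By Step 2 it is complete bipartite. Its upper level has at least three points, and exactly two of them cover $x$. The dual of Step 2 excludes this.
\item $m=v$ and $N_0=\{u\}$. Again $x<v$, and we contract the edge $xz$.
\item $N_0=\{m\}$. Then $v<m$ and $v<x$. We contract the edge $mz$ and put $u=v$.
\end{itemize}
The last two possibilities give $B$ with one new point inserted between $u<m$. If $um$ is an edge of $B$, a square through it becomes a convex $5$-cycle. Otherwise $B$ is the diamond, $(u,m)=(a,d)$, and we get $S_2$. Both are excluded, so $S=S_0$.
\end{proof}

\subsection{Simple posets that are neither Y-glued nor W-glued}

It remains to prove Theorem \ref{main}(ii) for glued posets. By Theorem \ref{irr}(i), the examples have to be reducible.

\begin{lemma}\label{test}
Let $P$ be a monotone transition matrix with all rows supported in $Y\subset S$. Let $\varphi$ be a linear functional on $B\times Y$ matrices that is nonnegative on increasing maps $B\to Y$. Suppose $\varphi(P|_B)<0$ and $\varphi(P^n|_B)\le0$ for $n\ge2$. Then $e^{t(P-I)}$ is realizable for no $t>0$.
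\end{lemma}

\begin{proof}
Extend $\varphi$ by adding a large multiple of the sum of the entries in the columns outside $Y$. It is then nonnegative on all increasing maps $B\to S$. But $\varphi(e^{tP}|_B)\le\varphi(\iota)+t\varphi(P|_B)<0$ for large $t$.
\end{proof}

The two systems $\mu$ below are those used in \cite{M}; see also \cite[Section 4]{FM}. We extend them to $S$ in such a way that the higher powers do not cancel the violation.

\begin{proof}[Proof of Theorem \ref{main}(ii)]
By Proposition \ref{structure} we may assume that $S$ is a glued poset.

\medskip
\emph{Case I: a glued bipartite that is not Y-glued.} Up to duality and relabelling, $T_{a_1}\cup\{o\}$ contains an induced bowtie $y_1,y_2<y_3,y_4$. If $o$ is one of these points, let it be $y_4$ and replace it by $b_1$. Let $Y=\{y_1,\dots,y_4\}$, and let $\omega_k$ be uniform on $Y\setminus\{y_k\}$. Define a monotone system by
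\[
\mu_{a_1}=\omega_4,\qquad\mu_{b_1}=\omega_2,\qquad\mu_{a_i}=\omega_3,\quad\mu_{b_j}=\omega_1\quad(i,j\ge2),
\]
and put $P_z=\mu_{r(z)}$. Take
\[
\varphi(F)=|F|-F(a_1,y_3)-F(a_2,y_4)-F(b_1,y_1)-F(b_2,y_2).
\]
For an increasing map into $Y$ the four events exclude each other, while $\varphi(\mu)=-1/3$.

The rows $y_1,y_2,y_3$ of $P$ equal $\omega_4$, and row $y_4$ is $\omega_4$ or $\omega_2$. Moreover, the rows $a_2,b_1,b_2$ give the same mass to $y_4$. So for $n\ge2$ the rows $a_2,b_1,b_2$ of $P^n$ agree, and every row gives mass $1/3$ to $y_3$. Hence $\varphi(P^n|_B)=0$, and Lemma \ref{test} applies.

\medskip
\emph{Case II: a glued diamond that is not W-glued.} We will choose an induced subposet $Y$ of the form $y_0<x<y_1,y_2$. Let $\mu_a,\mu_b,\mu_c,\mu_d$ be uniform on
\[
\{y_0,x\},\qquad\{y_0,y_1\},\qquad\{y_0,y_2\},\qquad\{y_1,y_2\},
\]
and put
\[
\varphi(F)=F(b,\{x,y_2\})+F(c,\{x,y_1\})-F(a,\{x,y_1,y_2\}).
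\]
An increasing map into $Y$ cannot send $b,c$ to $y_1,y_2$, so $\varphi\ge0$ on such maps. On the other hand $\varphi(\mu)=-1/2$. We set $P_z=\mu_{r(z)}$ except where stated. Up to duality and the exchange of $b$ and $c$, one of the following holds.

\begin{enumerate}
\item The point $a$ covers some $w$. Take $(y_0,x,y_1,y_2)=(w,a,b,c)$, and $P_z=\delta_w$ for $z\le w$. Then $\varphi(P^n|_B)=-2^{-n}$. On five points this is, up to a time change, the example for $S_1$ in \cite{DLM}.

\item The point $c$ has a lower cover $y_0$ and an upper cover $y_2$ in $T_c$. Take $x=c$ and $y_1=d$. For $n\ge2$, the rows $a$ and $c$ of $P^n$ agree. Every row is a mixture of $\mu_c$ and $\mu_d$, so it gives mass $1/2$ to $y_2$ and none to $x$. Hence $\varphi(P^n|_B)=0$.

\item The point $a$ is minimal, and some $x\notin B$ has a lower cover $y_0$ and two upper covers $y_1,y_2$. Then $Y\subset T_v$ for some $v$. If $v\ne a$, all rows of $P^n$ equal $\mu_v$ for $n\ge2$, and $\varphi(P^n|_B)=\mu_v(x)=0$.

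If $v=a$, redefine $P$ on $T_a\setminus\{a\}$ by $P_z=\delta_{y_i}$ when $z\ge y_i$ for $i=1$ or $2$, and $P_z=\delta_x$ otherwise. This is monotone because $a$ is minimal. The states $x,y_1,y_2$ are absorbing, and $y_0$ can move only to $x$. Hence
\[
\varphi(P^{n+1}|_B)=\tfrac12\bigl(P^n(y_0,x)-1\bigr)\le0.
\]
\end{enumerate}
In each case Lemma \ref{test} applies.
\end{proof}

\section{Conclusions}\label{con}

Finite connected posets fall into three classes. On the posets of Theorem \ref{machida}, one power of every monotone transition matrix is realizable. On the other simple posets, every irreducible monotone semigroup becomes realizable, but some reducible one never does. On all remaining posets this can fail even when all jump rates are positive.

The periods $1,2,4$ are exact. We have not determined the least admissible $n_0(S)$. Our upper bound is linear in the number of facets of the cone of realizable systems on the core, while Example \ref{slow} shows that $n_0(S)$ can grow linearly in $|S|$. We do not know whether a bound linear in $|S|$ always holds.

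\end{document}
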